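\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\G}{\mathbf G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bI}{\mathbf I}
\newcommand{\K}{\mathcal K}
\newcommand{\Hh}{\mathcal H^h}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vv}{v}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Euclidean limits of graphs with arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

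\begin{abstract}
Frenkel proposed graphonings as limit objects for graphs of intermediate density. A graphoning is Euclidean if it lives on the unit interval and its degrees are measured by a Hausdorff measure. In a Euclidean limit, the gauge function of this measure records how the degree bound grows with the number of nodes. Such limits were known in the dense and bounded degree cases and, under a concavity assumption, for regular sequences of large essential girth. We prove that a convergent sequence has a Euclidean limit as soon as some gauge function has the required growth rate. This condition is trivially necessary, so we obtain a complete answer to Frenkel's question of which sequences have Hausdorff or Euclidean limits.

The main step is a universality theorem: any one gauge function $h$ with $h(0)=0$ and $h(x)/x\to\infty$ can be used to represent the limits of all convergent sequences. No other gauge function has this property. We also determine when the limit can be chosen to take only the values $0$ and $1$.
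\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{Notations and terminology.}
Graphs are finite and simple unless we say otherwise. The number of nodes of $G$ is $\vv(G)$, and $N(x)$ is the set of neighbors of $x$. A \emph{block} is either $K_2$ or a $2$-connected graph with at least three nodes.

We put $S=[0,1)$ and $\T=\mathbb R/\mathbb Z$, both with Lebesgue measure. A \emph{standard probability space} is a standard Borel space with a probability measure. Products of probability spaces carry the product measure. An \emph{isomorphism mod $0$} is a measure preserving Borel bijection between Borel sets of full measure. Statements of \cite{Fr} are numbered as in the arXiv version.

\section{Graphonings and Euclidean limits}

By normalizing homomorphism numbers with a degree bound, Frenkel \cite{Fr} placed Benjamini--Schramm convergence and dense graph convergence in a single framework. We begin by recalling his definitions.

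\begin{Def}
Suppose that $d\ge1$ and that no degree in $G$ exceeds $d$. For a connected graph $F$, put
\[t(F,G,d)=\frac{\hom(F,G)}{\vv(G)d^{\vv(F)-1}}.\]
A sequence $(G_n,d_n)$ of such pairs is \emph{convergent} if $t(F)=\lim t(F,G_n,d_n)$ exists for every connected $F$.
\end{Def}

\begin{Def}
A \emph{graphoning} $\G=(X,\mathcal B,\la,\mu,W)$ consists of a probability space $(X,\mathcal B,\la)$, a further measure $\mu$ on $\mathcal B$, not necessarily $\sigma$-finite, and a symmetric $(\mathcal B\otimes\mathcal B)$-measurable function $W:X^2\to[0,1]$. The functions $\deg_A(x)=\int_AW(x,y)\dd\mu(y)$, $A\in\mathcal B$, are required to be measurable, to be at most $1$ everywhere, and to satisfy $\int_A\deg_{A'}\dd\la=\int_{A'}\deg_A\dd\la$.

Write $\deg(x)$ for the measure $A\mapsto\deg_A(x)$. Let $F$ be connected, with a root $o$ and a spanning tree $T$, and let $p(v)$ be the parent of $v$ in $T$. The \emph{rooted density} of $F$ at $x_o$ is the iterated integral
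\begin{equation}\label{rooted}
t((F,o),x_o)=\int\prod_{uv\in E(F)\setminus E(T)}W(x_u,x_v)\prod_{v\ne o}\dd\deg(x_{p(v)})(x_v),
\end{equation}
and $t(F,\G)$ is its integral with respect to $\la$. The choices of $T$ and $o$ do not affect $t(F,\G)$ \cite[Propositions 4.10 and 4.20]{Fr}. We call $\G$ a \emph{limit} of a convergent sequence if $t(F,\G)=t(F)$ for all connected $F$.
\end{Def}

A pair $(G,d)$ is itself a graphoning: $\la$ is uniform, $\mu$ is the counting measure divided by $d$, and $W$ is the adjacency matrix.

\begin{Def}
A \emph{gauge function} is a nondecreasing, right-continuous function $h\ge0$ on a right neighborhood of $0$. It defines the Hausdorff measure
\[\Hh(A)=\lim_{\epsilon\to0}\inf\Bigl\{\sum h(\diam J_i):A\subseteq\bigcup J_i,\ \diam J_i<\epsilon\Bigr\},\]
where the covers are finite or countable. A graphoning on the Borel sets of a metric space is \emph{Hausdorff} with gauge function $h$ if $\la$ is $1$-dimensional Hausdorff measure and $\mu=\Hh$. It is \emph{Euclidean} if, moreover, the metric space is $[0,1]$.

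We say that $h$ \emph{fits} $(G_n,d_n)$ if $h(1/\vv(G_n))\sim1/d_n$. A \emph{Hausdorff} (\emph{Euclidean}) \emph{limit} of the sequence is a limit which is a Hausdorff (Euclidean) graphoning whose gauge function fits the sequence.
\end{Def}

\subsection{Existence of limits}
Problem 4.27(a) of \cite{Fr} asks which convergent sequences have a limit graphoning, a Hausdorff limit, or a Euclidean limit. The following two theorems give the answer.

\begin{Th}\label{universal}
Let $h$ be a gauge function such that
\begin{equation}\label{gauge}
h(0)=0\qquad\text{and}\qquad h(x)/x\to\infty\quad(x\to0).
\end{equation}
Then every convergent sequence has a limit which is a Euclidean graphoning with gauge function $h$.
\end{Th}

\begin{Th}\label{main}
For a convergent sequence $(G_n,d_n)$, the following are equivalent.
\begin{itemize}
\item[(a)] It has a Euclidean limit.
\item[(b)] It has a Hausdorff limit.
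\item[(c)] Some gauge function fits it.
\end{itemize}
If $\vv(G_n)\to\infty$, then these are also equivalent to
\begin{itemize}
\item[(d)] For every $\epsilon>0$ there is an $n_0$ such that $d_m\le(1+\epsilon)d_n$ whenever $m,n\ge n_0$ and $\vv(G_m)\le\vv(G_n)$.
\end{itemize}
In particular, a Euclidean limit exists if $\vv(G_n)<\vv(G_{n+1})$ and $d_n\le d_{n+1}$ for all $n$.
\end{Th}

The closest earlier result is \cite[Theorem 4.36]{Fr}. It assumes the monotonicity in the last sentence, and also that the sequence is $\alpha$-regular and has large essential girth. That is, the degree of a random node divided by $d_n$ tends to a constant in probability, and the injective densities of all cycles tend to $0$. Its conclusion is a Hausdorff limit, which can be chosen Euclidean if the function $1/\vv(G_n)\mapsto1/d_n$ is concave. Theorem~\ref{main} removes the regularity, the girth and the concavity assumptions. Hausdorff limits were also constructed for direct products \cite[Example 4.26]{Fr}. For irregular sequences of large essential girth, \cite[Theorems 5.10 and 5.12]{Fr} provide only a reversible sub-Markov kernel.

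The dense case of Theorem~\ref{main} is due to Lov\'asz and Szegedy \cite{LSz}, and the bounded degree case to Aldous and Lyons \cite{AL} and Elek \cite{E}. We use both. The limit objects for intermediate density in \cite{BS,KLS} belong to other notions of convergence.

\begin{Rem}\label{sharp}
Condition (c) can fail: take edgeless graphs on $n$ nodes, with $d_n$ alternately $1$ and $2$.

Condition \eqref{gauge} cannot be weakened. If $h(0)>0$, then $\Hh$ is $h(0)$ times the counting measure. If $L=\liminf_{x\to0}h(x)/x$ is finite, then $\Hh=L\la$ on $[0,1]$; for the upper bound, cover an interval by short intervals of a common length $x$ with $h(x)/x$ close to $L$. In these two cases a Euclidean graphoning satisfies, respectively,
\[t(C_4,\G)\ge h(0)\int\Bigl(\int W(x,y)^2\dd\mu(y)\Bigr)^2\dd\la(x),\qquad t(C_4,\G)\ge L^3\Bigl(\iint W\dd\la\dd\la\Bigr)^4.\]
So $t(K_2,\G)>0$ forces $t(C_4,\G)>0$. This excludes the limit of the hypercubes $(Q_n,n)$, which has $t(K_2)=1$ and $t(C_4)=0$.
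\end{Rem}

\subsection{Random-free sequences}
In \cite[Theorem 4.36]{Fr}, the function $W$ is $\{0,1\}$-valued. We now identify the sequences for which this can be achieved.

For a point $x$ of a graphoning, put $\deg^2(x)=\int\deg(y)\dd\deg(x)(y)$. Endow $X$ with the measure $(\deg(x)+\deg^2(x))/2$, and give the missing mass to a new isolated point. Then $W$ becomes a graphon $U_x$, the \emph{local graphon} at $x$.

Let $H$ be a graph without isolated nodes. By \eqref{rooted}, $t(H,U_x)$ is the average of the rooted densities at $x$ of the $2^{\vv(H)}$ graphs obtained by joining a new root to each node of $H$ by a path of length $1$ or $2$. The functions $t(H,\cdot)$ span a dense subalgebra of the continuous functions on the compact graphon space \cite{L}. Hence the distribution of $U_x$, for a $\la$-random $x$, is determined by the numbers $t(F,\G)$ and depends continuously on them. In particular, along a convergent sequence these distributions converge weakly, and their limit is the distribution of $U_x$ in any limit graphoning.

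\begin{Def}
A convergent sequence is \emph{random-free} if the limiting distribution of its local graphons is concentrated on graphons that are a.e.\ $\{0,1\}$-valued.
\end{Def}

The name is borrowed from dense graph limits, see \cite{J}. The graphons in question form a Borel subset of the graphon space, since $\iint U$ is continuous and $\iint U^2$ is lower semicontinuous in the cut metric.

\begin{Th}\label{zeroone}
If a convergent sequence has a limit with a $\{0,1\}$-valued $W$, then it is random-free. Conversely, for a random-free sequence, the limits in Theorems~\ref{universal} and~\ref{main} can be chosen with a $\{0,1\}$-valued $W$.
\end{Th}

\begin{Ex}
Every convergent sequence of large essential girth is random-free. Indeed, if $d_n$ has a bounded subsequence, then the sequence has a graphing as a limit. Otherwise $t(C_3)=t(C_4)=t(C_5)=0$ by \cite[Corollary 1.11]{Fr}, so the limiting local graphon is $0$. Thus our theorems contain \cite[Theorem 4.36]{Fr}.

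On the other hand, let $d_n\to\infty$, and let $G_n$ consist of any number of disjoint copies of a quasirandom graph with $d_n$ nodes and density $1/2$. The limiting local graphon equals $1/2$ on a square of side $3/8$, so no limit is $\{0,1\}$-valued.
\end{Ex}

Theorem~\ref{universal} is proved in Sections~\ref{curves}--\ref{ultra}. We describe the limit by a \emph{block system}, which consists of countably many fibrations of a probability space and of graphons between the fibers. All these fibrations are then realized simultaneously by curves in $[0,1]$ on which $\Hh$ can be computed exactly.

\section{Hausdorff measure of adapted curves}\label{curves}

Fix a gauge function $h$ satisfying \eqref{gauge}. Given integers $\delta_n,\gamma_n\ge2$ for $n\ge1$, put $D_0=r_0=1$ and
\[D_n=\delta_1\cdots\delta_n,\qquad\sigma_n=\frac{r_{n-1}}{\delta_n},\qquad r_n=\frac{\sigma_n}{2\gamma_n}.\]
Each $s\in S$ has a unique expansion $s=\sum s_n/D_n$ with integer digits $0\le s_n<\delta_n$ that are not eventually maximal. The digits $s_1,\dots,s_n$ carry the same information as $\lfloor D_ns\rfloor$. Give $\{0,1\}^{\mathbb N}$ and $Q=\prod_n\{0,\dots,\gamma_n-1\}$ the products of the uniform measures, and define
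\[\Phi:S\times\{0,1\}^{\mathbb N}\times Q\to[0,1],\qquad\Phi(s,\omega,q)=\sum_{n=1}^\infty(2\gamma_ns_n+2q_n+\omega_n)r_n.\]
The coefficients are the digits of a mixed radix expansion with bases $2\gamma_n\delta_n$. Therefore $\Phi$ is injective, Borel and measure preserving.

\begin{Def}
A map $\beta:S\to\{0,1\}^{\mathbb N}$ is \emph{adapted} if $\beta(s)_n$ depends only on $s_1,\dots,s_n$, for every $n$. An \emph{adapted curve} is a map $g(s)=\Phi(s,\beta(s),q)$ with $\beta$ adapted and $q\in Q$ fixed.
\end{Def}

\begin{Lemma}\label{measure}
For any numbers $\Delta_1,\Delta_2,\dots$, we can choose $\delta_n$ and $\gamma_n$ so that $D_n\ge\Delta_n$ for all $n$, and $\Hh(g(A))=\la(A)$ for every adapted curve $g$ and every Borel set $A\subseteq S$.
\end{Lemma}

Linear sets of positive finite $\Hh$-measure go back to Dvoretzky \cite{Dv}, and mixed radix expansions are used for concave $h$ in \cite[Lemma 4.35]{Fr}. What we need in addition is the exact value of the measure for all adapted curves at once.

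\begin{proof}
We choose the parameters recursively so that $D_n\ge\Delta_n$ and
\begin{align}
D_nh(r_n)&\le1+1/n,\label{h1}\\
h(x)&\ge(1-1/n)\,x/(r_nD_n)&&(0<x\le r_n),\label{h2}\\
h(x)&\ge4x/(r_{n-1}D_{n-1})&&(0<x\le n\sigma_n).\label{h3}
\end{align}
Suppose that $r_{n-1}$ and $D_{n-1}$ are given. For a small $\eta>0$, take $y\in(0,\eta]$ such that $h(y)/y\le(1+\frac1{2n})\inf_{0<x\le\eta}h(x)/x$. Put
\[\delta_n=\Bigl\lceil\frac1{D_{n-1}h(y)}\Bigr\rceil,\qquad\gamma_n=\Bigl\lceil\frac{r_{n-1}}{2\delta_ny}\Bigr\rceil.\]
Let $\eta\to0$. By \eqref{gauge}, we have $\delta_n\to\infty$ and $D_nh(y)\to1$, and also $\gamma_n\to\infty$. Hence $r_n\le y$ and $r_n/y\to1$. It follows that \eqref{h1} and \eqref{h2} hold for small $\eta$. So does \eqref{h3}, because $\sigma_n\to0$.

Let $g$ be an adapted curve. Points of $S$ with the same first $n$ digits are mapped into one interval of length $r_n$. Thus \eqref{h1} gives $\Hh(g(S))\le1$.

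Now let $J\subseteq g(S)$ have diameter $x>0$. Let $n$ be the first index such that $s_n$ is not constant on $g^{-1}(J)$. Then $x\le r_{n-1}$. Let $m-1\ge1$ be the difference between the largest and the smallest value of $s_n$ on $g^{-1}(J)$. We have
\[x\ge(m-1)\sigma_n-2r_n\ge(m-3/2)\sigma_n\ge\sigma_n/2.\]
In particular, $n\to\infty$ as $x\to0$. The outer measure of $g^{-1}(J)$ is at most
\[\frac m{D_n}=\frac{m\sigma_n}{r_{n-1}D_{n-1}}\le\frac{x+3\sigma_n/2}{r_{n-1}D_{n-1}}.\]
If $x\le n\sigma_n$, this is at most $h(x)$ by \eqref{h3}. If $x>n\sigma_n$, it is at most $(1+O(1/n))h(x)$ by \eqref{h2} for $n-1$. Summing over a fine cover of $g(A)$, we get $\Hh(g(A))\ge\la(A)$ for all Borel sets $A$. Applying this also to $S\setminus A$ and using $\Hh(g(S))\le1$, we get equality.
\end{proof}

\section{Block systems}\label{blocks}

Let $(B,o)$ be a rooted block. By \emph{weights} we mean a family $f=(f_v)_{v\in V(B)\setminus\{o\}}$ of measurable functions with values in $[0,1]$. The \emph{weighted density} $t_f((B,o),x_o)$ is defined by inserting $\prod_{v\ne o}f_v(x_v)$ into \eqref{rooted}.

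A spanning tree of a connected graph $F$ restricts to a spanning tree of each of its blocks. Therefore
\begin{equation}\label{recursion}
t((F,o),x)=\prod_{B\ni o}t_{f^B}((B,o),x),
\end{equation}
where $B$ runs over the blocks of $F$ containing $o$, and $f^B_v$ is the rooted density, with root $v$, of the component of $v$ in $F-E(B)$. In a graphoning, changing the weights on a $\la$-null set changes $t_f$ only on a $\la$-null set, by the measure preserving property. So it will suffice to control the weighted densities of blocks almost everywhere.

\begin{Def}\label{system}
A \emph{block system} consists of the following data.
\begin{itemize}
\item Standard probability spaces $(X,\la)$ and $(Y_j,\nu_j)$, $j\ge1$, with measure preserving Borel maps $\pi_j:X\to Y_j$. The points of the disjoint union $Y=\bigsqcup Y_j$ are the \emph{cells}, and $Y_j$ is the $j$-th \emph{layer}. For $c\in Y_j$, let $\la_c$ be the conditional measure on $\pi_j^{-1}(c)$.
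\item A countable set $\K$ of \emph{types} with an involution $k\mapsto\bar k$, Borel sets $Y^k\subseteq Y_{j(k)}$, and measure preserving Borel bijections $\tau_k:Y^k\to Y^{\bar k}$. These have pairwise disjoint graphs, and $\tau_{\bar k}=\tau_k^{-1}$.
\item Borel functions $w_k:X^2\to[0,1]$ with $w_{\bar k}(y,x)=w_k(x,y)$. If $c'=\tau_kc$, we say that $c$ and $c'$ are \emph{linked}, and write $w_{cc'}=w_k$. A cell may be linked to itself.
\item A sub-Markov kernel $\kappa$ on $X$ such that $\dd\kappa(x)(y)\dd\la(x)$ is a symmetric measure on $X^2$.
\end{itemize}
For a rooted block $(B,o)$ and Borel weights $f$ on $X$, put
\begin{equation}\label{TB}
T_Bf(x_o)=\sum_\psi\int\prod_{uv\in E(B)}w_{\psi(u)\psi(v)}(x_u,x_v)\prod_{v\ne o}f_v(x_v)\dd\la_{\psi(v)}(x_v),
\end{equation}
with the extra term $\int f\dd\kappa(x_o)$ if $B=K_2$. The sum runs over the maps $\psi:V(B)\to Y$ that send adjacent nodes to linked cells and satisfy $\psi(o)\in\{\pi_1x_o,\pi_2x_o,\dots\}$. We require that $T_{K_2}1\le1$ a.e.
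\end{Def}

Informally, a point lies in one cell of each layer, and a cycle cannot switch from one of these cells to another when it passes through the point. The kernel $\kappa$ accounts for the edges that lie on no cycle.

\begin{Pro}\label{realize}
Let $h$ satisfy \eqref{gauge}. For every block system, there are a Euclidean graphoning with gauge function $h$ and a measure preserving map $\theta:[0,1]\to X$ such that
\[t_{f\circ\theta}((B,o),\cdot)=(T_Bf)\circ\theta\quad\text{a.e.}\]
for all rooted blocks, all their spanning trees, and all Borel weights $f$ on $X$.

If each $w_k$ is $\{0,1\}$-valued a.e.\ with respect to the measure $\int_{Y^k}\la_c\times\la_{\tau_kc}\dd\nu_{j(k)}(c)$, then $W$ can be chosen $\{0,1\}$-valued.
\end{Pro}

The proof takes up the rest of this section.

\subsection{A weighted graph over the interval}
We use Rokhlin's theorem on independent complements \cite{R}: if a measure preserving Borel map $\pi:X\to Y$ of standard probability spaces has atomless conditional measures, then there is an isomorphism mod $0$, $\iota:Y\times\T\to X$, such that $\pi(\iota(c,a))=c$.

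Replace $X$ by $X\times[0,1]$ and $\kappa(x)$ by its product with Lebesgue measure, and let $\pi_j$, $w_k$ and the weights ignore the new coordinate. This does not change $T_Bf$, and it makes all $\la_c$ atomless. We obtain isomorphisms mod $0$, $\iota_j:Y_j\times\T\to X$, with $\pi_j(\iota_j(c,a))=c$.

Next, let $E$ be the disjoint union of $X^2$, with the measure $\dd\kappa(x)(y)\dd\la(x)$, and $X$, with the measure $(1-\kappa(x)(X))\dd\la(x)$. Apply Rokhlin's theorem to the projection of $E\times[0,1]$ onto the coordinate $x$. The flip $(x,y,a)\mapsto(y,x,a)$ of $X^2\times[0,1]$ then turns into a measure preserving involution $\rho$ of a Borel subset of $X\times\T$. For a.e.\ $x$, the partial map sending $\xi\in\T$ to the $X$-coordinate of $\rho(x,\xi)$ pushes Lebesgue measure forward to $\kappa(x)$.

Add a new type $0=\bar0$, with $w_0\equiv1$, and consider the polynomials
\[P_0(s,s')=(s'-s)^3,\qquad P_k(s,s')=j(\bar k)s'-j(k)s\quad(k\in\K).\]
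They satisfy $P_{\bar k}(s',s)=-P_k(s,s')$. Call $(s,s')\in S^2$ \emph{exceptional} if two distinct polynomials from this list have congruent values mod $1$ there. The exceptional pairs form a symmetric null set.

Let $\Omega=X\times\T\times\T$ and $Z=S\times\Omega$. Let $R_k\subseteq Z^2$ consist of the pairs $z=(s,x,\xi,\zeta)$, $z'=(s',x',\xi',\zeta')$ such that $(s,s')$ is not exceptional,
\begin{equation}\label{voltage}
\zeta'=\zeta+P_k(s,s'),
\end{equation}
and the following holds.
\begin{itemize}
\item If $k\in\K$, then $\xi'=\xi$, and there are $c\in Y^k$ and $a\in\T$ such that $x=\iota_{j(k)}(c,a)$ and $x'=\iota_{j(\bar k)}(\tau_kc,a+s'-s)$.
\item If $k=0$, then $\rho(x,\xi+s+s')=(x',\xi'+s+s')$.
\end{itemize}
The purpose of \eqref{voltage} is to destroy unwanted cycles. It is a selective version of the multiplication by an acyclic factor in \cite[Theorem 5.12]{Fr}.

The sets $R_k$ are Borel, and $R_{\bar k}$ is the transpose of $R_k$. They are pairwise disjoint: types with different polynomials are told apart by \eqref{voltage}, and types with the same polynomial by the maps $\tau_k$. Moreover,
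\begin{equation}\label{star}
\parbox{0.8\textwidth}{for fixed $s$ and $s'$, the relation $R_k$ is the graph of a measure preserving bijection between two Borel subsets of $\Omega$.}
\end{equation}
Let $g_k(z,s')$ be the point $z'$ with first coordinate $s'$ and $(z,z')\in R_k$, if there is one. Put $W_Z(z,z')=w_k(x,x')$ on $R_k$, and $W_Z=0$ elsewhere. Define
\begin{equation}\label{degZ}
\deg_A(z)=\sum_{k\in\K\cup\{0\}}\int_S\mathbf1_A(g_k(z,s'))\,W_Z(z,g_k(z,s'))\dd s',
\end{equation}
where undefined integrands count as $0$. Using this kernel and $W_Z$ in \eqref{rooted}, we get weighted densities on $Z$.

Call a Borel set $\mathcal N\subseteq\bigcup R_k$ \emph{negligible} if $\{(z,s'):(z,g_k(z,s'))\in\mathcal N\}$ is null in $Z\times S$ for each $k$. By \eqref{star}, the transpose of a negligible set is negligible. To \emph{delete} $\mathcal N$ means to redefine $W_Z$ as $0$ on $\mathcal N$ and on its transpose.

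\begin{Lemma}\label{densZ}
Let $f$ be Borel weights on $X$, regarded as functions on $Z$. Then $t_f((B,o),z)=T_Bf(x)$ for a.e.\ $z=(s,x,\xi,\zeta)$. This remains true after a negligible set is deleted.
\end{Lemma}

\begin{proof}
An \emph{assignment} gives each ordered pair $(u,v)$ of adjacent nodes of $B$ a type $k_{uv}$, with $k_{vu}=\bar k_{uv}$. Given an assignment, $z_o=z$, and numbers $s_v\in S$ for $v\ne o$, put $z_v=g_{k_{p(v)v}}(z_{p(v)},s_v)$. Then $t_f((B,o),z)$ is the sum, over all assignments, of
\begin{equation}\label{expand}
\int\prod_{uv\in E(B)}\mathbf1_{R_{k_{uv}}}(z_u,z_v)\,W_Z(z_u,z_v)\prod_{v\ne o}f_v(x_v)\dd s_v.
\end{equation}
Let $z_o$ be random. By \eqref{star}, the distribution of $(z_u,s_v)$ is dominated by the measure of $Z\times S$ whenever $u\ne v$. So deleting a negligible set changes \eqref{expand} only for a null set of $z$.

Suppose that $B\ne K_2$. By \eqref{voltage}, the integrand vanishes unless the sum of the $P_{k_{uv}}(s_u,s_v)$ around each cycle of $B$ is an integer. This sum is a polynomial without constant term. Hence \eqref{expand} is $0$ for a.e.\ $z$ unless all these polynomials are identically zero.

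Assume that they are. An edge $uv$ of type $0$ would contribute a monomial $s_us_v^2$ that no other edge of the cycle can cancel. As every edge of $B$ lies on a cycle, all types are in $\K$. On a cycle passing through $u,v,u'$ in this order, the coefficient of $s_v$ is $j(k_{vu})-j(k_{vu'})$. Any two edges at $v$ lie on a common cycle, so $j_v=j(k_{vu})$ does not depend on $u$. These two conclusions also hold for $B=K_2$, except for the assignment of type $0$. That assignment contributes $\int f\dd\kappa(x)$, because $\xi+s+s'$ is uniform in $\T$.

It remains to evaluate \eqref{expand} for assignments with these two properties. Write $x_o=\iota_{j_o}(\psi(o),a)$, and put $\psi(v)=\tau_{k_{p(v)v}}\psi(p(v))$ recursively. Whenever the points $z_v$ are defined, we have
\[x_v=\iota_{j_v}(\psi(v),a+s_v-s_o),\qquad\xi_v=\xi_o,\qquad\zeta_v=\zeta_o+j_vs_v-j_os_o.\]
So, apart from a null set, all indicators in \eqref{expand} equal $1$ precisely if $\psi$ is defined and $\psi(v)=\tau_{k_{uv}}\psi(u)$ for every edge $uv$. The assignments with this property correspond bijectively to the maps $\psi$ in \eqref{TB}. For a.e.\ $z$, the points $x_v$, $v\ne o$, are independent with distributions $\la_{\psi(v)}$. This gives \eqref{TB}.
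\end{proof}

\subsection{Embedding into the interval}
We now prove Proposition~\ref{realize}.

\begin{proof}
The space $\Omega$ is standard and atomless, so we may identify it with $\{0,1\}^{\mathbb N}$ by a measure preserving Borel bijection \cite[Theorem 17.41]{Ke}. Let $b_{k,n}(z,s')$ be the $n$-th digit of the $\Omega$-coordinate of $g_k(z,s')$, or $0$ if that point is undefined.

Enumerate the types. A Borel subset of $Z\times S$ can be approximated in measure by finite unions of sets $A\times J$ with $J$ an interval. Hence there is a $\Delta_n$ with the following property. For every integer $D\ge\Delta_n$ and each of the first $n$ types $k$, the function $b_{k,n}$ agrees, outside a set of measure $2^{-n}$, with a $\{0,1\}$-valued Borel function of $(z,\lfloor Ds'\rfloor)$. Apply Lemma~\ref{measure} to these $\Delta_n$, and let $\beta_{k,n}$ be the approximating function for $D=D_n$.

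Call $(z,s')$ \emph{tame} for $k$ if $b_{k,n}(z,s')=\beta_{k,n}(z,s')$ for all large $n$. By the Borel--Cantelli lemma, a.e.\ pair is tame. Delete the negligible set of pairs $(z,g_k(z,s'))$ for which $(z,s')$ is not tame for $k$. Under the last hypothesis of the Proposition, the pairs with $0<W_Z<1$ form a negligible set, and we delete it as well. By Lemma~\ref{densZ}, we have $\deg_Z(z)=T_{K_2}1(x)\le1$ a.e. Finally, delete the pairs whose first entry has $\deg_Z>1$. Now $\deg_Z\le1$ everywhere.

Regard $\Phi$ as a map $Z\times Q\to[0,1]$, and put
\[W(\Phi(z,q),\Phi(z',q'))=\mathbf1_{q=q'}W_Z(z,z').\]
Let $W=0$ if either argument is outside the image of $\Phi$. This is a symmetric Borel function.

Fix any point $y=\Phi(z,q)$. The set $\{y':W(y,y')>0\}$ is the disjoint union, over the types $k$, of sets $\{\Phi(g_k(z,s'),q):s'\in S_k\}$, where $S_k$ is Borel and $(z,s')$ is tame for all $s'\in S_k$. Split $S_k$ into countably many Borel pieces so that, on each piece, finitely many of the functions $b_{k,n}(z,\cdot)$ are constant and all others agree with $\beta_{k,n}(z,\cdot)$. On each piece, the map $s'\mapsto\Phi(g_k(z,s'),q)$ is the restriction of an adapted curve. Lemma~\ref{measure} therefore gives, for every Borel set $A\subseteq[0,1]$,
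\begin{equation}\label{same}
\int_AW(y,y')\dd\Hh(y')=\deg_{A_q}(z),\qquad A_q=\{z':\Phi(z',q)\in A\}.
\end{equation}

By \eqref{degZ}, the right hand side is a Borel function of $(z,q)$, and it is at most $1$. The measure preserving property follows from \eqref{star}, the symmetry of $W_Z$, and integration over $q$. So we have a Euclidean graphoning with gauge function $h$.

Put $\theta(\Phi(s,x,\xi,\zeta,q))=x$, and let $\theta$ be constant off the image of $\Phi$. By \eqref{same}, the weighted densities at $\Phi(z,q)$ are those at $z$. Lemma~\ref{densZ} completes the proof.
\end{proof}

\section{The block system of a convergent sequence}\label{ultra}

Let $(G_n,d_n)$ be convergent. Replace every node of $G_n$ by $n$ nonadjacent twins and $d_n$ by $\lfloor nd_n\rfloor$. Then take as many disjoint copies of the graph as the new degree bound. The numbers $t(F)$ are unchanged. We may thus assume that $d_n\to\infty$ and that $d_n$ is an integer dividing $\vv(G_n)$. We suppress $n$ and write $d=d_n$ and $M=\vv(G_n)$.

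We use ultraproducts along a fixed nonprincipal ultrafilter, following Elek and Szegedy \cite{ES}. In this section, $\lim$ means ultralimit. Ultraproducts of subsets are called \emph{internal}. We need the following facts about the Loeb measure, which extends the ultralimit of normalized counting measures.
\begin{itemize}
\item Every measurable set differs from an internal set by a null set.
\item Every bounded measurable function is a.e.\ an ultralimit of uniformly bounded functions, and its integral is the ultralimit of their integrals.
\item The Fubini theorem holds on ultraproducts of product sets.
\item A decreasing sequence of nonempty internal sets has nonempty intersection.
\end{itemize}

Let $\bX$ be the ultraproduct of the sets $V(G_n)$. For connected $F$, let $\Hom(F)$ be the ultraproduct of the sets of homomorphisms $F\to G_n$, with the Loeb measure $m_F$ given by the normalization $Md^{\vv(F)-1}$. Its total mass is $t(F)$. The elements of $\Hom(K_2)$ are the directed edges. Under restriction to a connected subgraph, null sets have null preimages, by the degree bound.

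Rooted and weighted densities on $\bX$ are defined as ultralimits of the finite ones, so \eqref{recursion} remains valid. The function $t_f((B,o),\cdot)$ is characterized a.e.\ by
\begin{equation}\label{char}
\int_{\bX}f_o\cdot t_f((B,o),\cdot)=\int_{\Hom(B)}\prod_{v\in V(B)}f_v(\phi(v))\dd m_B(\phi)
\end{equation}
for all measurable $f_o:\bX\to[0,1]$.

\begin{Pro}\label{exist}
There are a block system and a measure preserving map $\theta:\bX\to X$ such that $t_{f\circ\theta}((B,o),\cdot)=(T_Bf)\circ\theta$ a.e.\ for all rooted blocks and all Borel weights $f$ on $X$.
\end{Pro}

Splitting a graph into dense spots on the scale of its degrees and a nowhere dense remainder is the idea of the sparse decomposition of Ajtai, Koml\'os, Simonovits and Szemer\'edi, see \cite{HKP}. We need a version that preserves all densities, and we derive it directly.

\subsection{Cells and labels}
An \emph{equipartition} is an internal partition $\mathcal P$ of $\bX$ into cells with $d$ nodes each. Let $\mathcal P(x)$ be the cell of $x$. We say that $\mathcal P$ \emph{sees} the directed edge $(x,y)$ if $\lim|N(y)\cap\mathcal P(x)|/d>0$.

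\begin{Lemma}\label{see}
There are equipartitions $\mathcal P_1,\mathcal P_2,\dots$ such that, for all $l\ge3$ and a.e.\ $(x_0,\dots,x_{l-1})\in\Hom(C_l)$, some $\mathcal P_j$ sees $(x_0,x_1)$.
\end{Lemma}

\begin{proof}
Choose the sequence so that the set of directed edges seen by at least one of its members has the largest possible measure. The supremum is attained, since countably many sequences can be merged. Let $E$ be an internal set that agrees a.e.\ with the set of unseen edges. Suppose that the cycles with $(x_0,x_1)\in E$ have measure greater than $2\epsilon>0$. We argue in $G_n$, for a set of indices $n$ in the ultrafilter.

Call two nodes \emph{close} if they have at least $\epsilon d$ common neighbors. Each node is close to at most $d/\epsilon$ nodes. Choosing $x_0$ last, we see that at most $\epsilon Md^{l-1}$ cycles have $x_1$ and $x_{l-1}$ not close. Also, a triple $(x_0,x_1,x_{l-1})$ extends to at most $d^{l-3}$ cycles. So there are at least $\epsilon Md^2$ triples $(x,y,z)$ such that $(x,y)\in E$, $z\in N(x)$, and $z$ is close to $y$.

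Let $\Lambda$ contain each node independently with probability $1/d$. For $z\in\Lambda$, let $A_z$ be the set of nodes whose only neighbor in $\Lambda$ is $z$. These sets are disjoint and have at most $d$ elements. List the nodes so that each $A_z$ is an interval, and cut the list into intervals of length $d$. This gives a partition $\mathcal P$ such that each $A_z$ meets at most two cells.

Call $(x,y)\in E$ \emph{caught} if $x\in A_z$ for some $z\in\Lambda$ close to $y$. For $z\in N(x)$, the probability that $z\in\Lambda$ and $x\in A_z$ is at least $d^{-1}(1-1/d)^{d-1}\ge1/(3d)$. For fixed $x$, these events are disjoint. Thus the expected number of caught edges is at least $\epsilon Md/3$.

The expected number of close pairs $(y,z)$ with $z\in\Lambda$ is at most $M/\epsilon$. Each such pair accounts for at most $2\delta d$ caught edges with $|N(y)\cap\mathcal P(x)|<\delta d$. Take $\delta=\epsilon^2/12$. Then, for some $\Lambda$, at least $\epsilon Md/6$ edges $(x,y)\in E$ satisfy $|N(y)\cap\mathcal P(x)|\ge\delta d$. The resulting equipartition sees a subset of $E$ of positive measure. This contradicts maximality.
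\end{proof}

Fix such equipartitions. The \emph{label} $\ell(x,y)$ of a directed edge is the least $j$ such that $\mathcal P_j$ sees it, or $\infty$ if there is none. The edge is \emph{free} if $\ell(x,y)=\infty$ or $\ell(y,x)=\infty$. For cells $c$ and $c'$, let $\e(c,c')$ be the number of adjacent pairs in $c\times c'$. Call the cells \emph{linked} if $\lim\e(c,c')/d^2>0$.

\begin{Lemma}\label{labels}
\begin{itemize}
\item[(a)] Let $B\ne K_2$ be a block and let $v\in V(B)$. For a.e.\ $\phi\in\Hom(B)$, the labels $\ell(\phi(v),\phi(u))$, $u\in N(v)$, are equal and finite.
\item[(b)] For a.e.\ non-free edge $(x,y)$, the cells $\mathcal P_{\ell(x,y)}(x)$ and $\mathcal P_{\ell(y,x)}(y)$ are linked.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The labels are finite by Lemma~\ref{see}, since each edge of $B$ lies on a cycle. Fix $u,u'\in N(v)$, an index $j$, and $\epsilon,\delta>0$. We count the homomorphisms $\phi$ such that $\mathcal P_j(\phi(v))$ contains at least $\epsilon d$ neighbors of $\phi(u)$ but fewer than $\delta d$ neighbors of $\phi(u')$.

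As $B-v$ is connected, there are at most $Md^{\vv(B)-2}$ choices for the restriction of $\phi$ to it. Then there are at most $1/\epsilon$ choices for the cell, and fewer than $\delta d$ choices for $\phi(v)$ in it. So these $\phi$ have measure at most $\delta/\epsilon$. Letting $\delta\to0$ and then $\epsilon\to0$, we see that almost everywhere the same partitions $\mathcal P_j$ see $(\phi(v),\phi(u))$ and $(\phi(v),\phi(u'))$.

\medskip

(b) Fix $i,j$ and $\epsilon,\delta>0$, and write $c=\mathcal P_i(x)$ and $c'=\mathcal P_j(y)$. Call an edge $(x,y)$ \emph{bad} if
\[|N(y)\cap c|\ge\epsilon d,\qquad|N(x)\cap c'|\ge\epsilon d,\qquad\e(c,c')<\delta\epsilon d^2/2.\]
For a bad edge, fewer than $\epsilon d/2$ nodes of $c$ have at least $\delta d$ neighbors in $c'$. So at least $\epsilon d/2$ nodes $x'\in N(y)\cap c$ satisfy $|N(x')\cap c'|<\delta d$.

We count the resulting triples $(x,x',y)$ by choosing $x$, $x'$, $c'$, $y$ in this order. There are at most $M\cdot d\cdot\epsilon^{-1}\cdot\delta d$ of them. Hence the bad edges have measure at most $2\delta/\epsilon^2$. Again let $\delta\to0$ and then $\epsilon\to0$.
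\end{proof}

\subsection{Regularization}
Let $\bY_j$ be the Loeb probability space of the cells of $\mathcal P_j$. We treat the layers $\bY_j$ as disjoint. Let $\bI$ be the ultraproduct of the sets $\{1,\dots,d\}$. Enumerating each cell, we get internal bijections $\bY_j\times\bI\to\bX$, written $(c,a)\mapsto c(a)$.

Let $\Gamma_r$ be the internal graph, with loops allowed, on the first $r$ layers in which $c$ and $c'$ are joined if $\e(c,c')\ge d^2/r$. Its degrees are at most $r^2$. These graphs increase with $r$, and their union is the graph of linked pairs. By greedy edge coloring, the edges of $\Gamma_r$ that are not in $\Gamma_{r-1}$ split into finitely many internal matchings. Split each matching further according to the layers of the two ends.

We obtain a countable set $\K$ with an involution, internal sets $\bY^k\subseteq\bY_{j(k)}$, and internal bijections $\tau_k:\bY^k\to\bY^{\bar k}$ with $\tau_{\bar k}=\tau_k^{-1}$. Their graphs partition the set of ordered linked pairs. They preserve measure, since every layer has $M/d$ cells.

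For $(c,a,b)\in\bY^k\times\bI\times\bI$, let $\chi_k(c,a,b)=1$ if $x=c(a)$ and $y=(\tau_kc)(b)$ are adjacent, $\ell(x,y)=j(k)$, and $\ell(y,x)=j(\bar k)$. Otherwise let $\chi_k(c,a,b)=0$. We claim that the homomorphisms that use no free edge contribute
\begin{equation}\label{sum}
\sum_{(k_{uv})}\iint\prod_{uv\in E(B)}\chi_{k_{uv}}(\psi(u),a_u,a_v)\prod_{v\in V(B)}f_v\bigl(\psi(v)(a_v)\bigr)\dd a\dd c
\end{equation}
to the right hand side of \eqref{char}. Here the sum is over assignments of types from $\K$, and $a$ ranges over $\bI^{V(B)}$. The cell $c$ ranges over the internal set of cells for which there is a map $\psi$ with $\psi(o)=c$ and $\psi(v)=\tau_{k_{uv}}\psi(u)$ for all edges $uv$. This map is unique.

Indeed, for a.e.\ such homomorphism $\phi$, the labels of the edges leaving $\phi(v)$ have a common value $j_v$, by Lemma~\ref{labels}(a). By Lemma~\ref{labels}(b), the cells $\psi(v)=\mathcal P_{j_v}(\phi(v))$ are linked along the edges of $B$. So $\phi$ determines an assignment and a pair $(c,a)$ at which all the factors $\chi$ equal $1$. Conversely, each such assignment and pair comes from exactly one $\phi$. The normalizations agree because $(M/d)d^{\vv(B)}=Md^{\vv(B)-1}$. This proves the claim. Note that for $B\ne K_2$, almost no homomorphism uses a free edge.

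Let $\chi_k^*$ be the conditional expectation of $\chi_k$ with respect to the $\sigma$-algebra generated by the internal sets that depend only on $(c,a)$ and those that depend only on $(c,b)$. We may replace the factors $\chi$ in \eqref{sum} by $\chi^*$, one edge $uv$ at a time. To see this, fix all coordinates of $a$ except $a_u$ and $a_v$. The remaining factors form the product of a function of $(c,a_u)$ and a function of $(c,a_v)$, and $c\mapsto\psi(u)$ is an internal injection. The Fubini theorem now justifies the replacement.

\subsection{A separable factor}
We are ready to prove Proposition~\ref{exist}.

\begin{proof}
Let $E_0$ be a symmetric internal set of edges that agrees a.e.\ with the set of free edges. Let $N_0(x)$ be the neighborhood of $x$ in $E_0$. By closing a countable family under countably many operations, we find countable algebras $\mathcal A$ and $\mathcal C_j$ of internal subsets of $\bX$ and $\bY_j$ with the following properties.
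\begin{itemize}
\item[(i)] Each $\chi_k^*(c,a,b)$ is a.e.\ a Borel function of the indicators of the sets in $\mathcal A$, evaluated at $c(a)$ and at $(\tau_kc)(b)$.
\item[(ii)] If $C\in\mathcal C_j$, then $\{x:\mathcal P_j(x)\in C\}\in\mathcal A$. Moreover, $\bY^k\in\mathcal C_{j(k)}$, and $\tau_k$ maps the members of $\mathcal C_{j(k)}$ contained in $\bY^k$ to members of $\mathcal C_{j(\bar k)}$.
\item[(iii)] If $A\in\mathcal A$ and $\alpha$ is rational, then $\{c\in\bY_j:|c\cap A|\ge\alpha d\}\in\mathcal C_j$ and $\{x:|N_0(x)\cap A|\ge\alpha d\}\in\mathcal A$.
\item[(iv)] Distinct cells of $\bY_j$ in the same component of $\bigcup\Gamma_r$ are separated by $\mathcal C_j$.
\end{itemize}
For (i), note that a measurable function depends on only countably many generators of the $\sigma$-algebra. For (iv), include, for each $r$, the color classes of a finite internal coloring in which distinct cells at distance at most $r$ in $\Gamma_r$ get different colors.

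Let $X$ and $Y_j$ be the Stone spaces of $\mathcal A$ and $\mathcal C_j$. They are compact and metrizable. Write $\theta$ for each of the natural maps $\bX\to X$ and $\bY_j\to Y_j$. These maps are onto, by the intersection property of internal sets. Let $\la$ and $\nu_j$ be the images of the Loeb measures.

By (ii), the maps $\mathcal P_j$ and $\tau_k$ induce measure preserving continuous maps $\pi_j:X\to Y_j$ and $\tau_k:Y^k\to Y^{\bar k}$, where $\theta^{-1}(Y^k)=\bY^k$. By (iv), $\theta$ is injective on each component of $\bigcup\Gamma_r$. Consequently the induced maps $\tau_k$ have disjoint graphs. For the same reason, $\psi\mapsto\theta\circ\psi$ is a bijection between the maps of $V(B)$ that send edges to linked pairs and $o$ to $c$, and those that send edges to linked pairs and $o$ to $\theta(c)$.

By (iii), the distribution of $\theta(c(a))$, for a random $a\in\bI$, is a Borel function of $\theta(c)$. It is concentrated on $\pi_j^{-1}(\theta(c))$, and its average over $c\in\bY_j$ is $\la$. So we may take it as the conditional measure $\la_{\theta(c)}$. Likewise, the formula
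\[\kappa(\theta(x))(\theta(A))=\lim|N_0(x)\cap A|/d\qquad(A\in\mathcal A)\]
defines a sub-Markov kernel on $X$. It has the required symmetry because $E_0$ is symmetric.

By (i), there are Borel functions $w_k:X^2\to[0,1]$ such that
\[\chi_k^*(c,a,b)=w_k\bigl(\theta(c(a)),\theta((\tau_kc)(b))\bigr)\quad\text{a.e.}\]
The map $(c,a,b)\mapsto(\tau_kc,b,a)$ takes $\chi_k^*$ to $\chi_{\bar k}^*$ a.e. Replacing $w_k(x,y)$ by its average with $w_{\bar k}(y,x)$, we therefore get the symmetry in Definition~\ref{system}.

Now use \eqref{sum} with $\chi^*$ in place of $\chi$, with the weights $f_v\circ\theta$ for $v\ne o$, and with an arbitrary $f_o$. Integrate over the $a_v$ with $v\ne o$, and put $x=c(a_o)$. The result is the integral over $x\in\bX$ of $f_o(x)$ times the sum in \eqref{TB} at $\theta(x)$. For $B=K_2$, the free edges supply the term involving $\kappa$. By \eqref{char}, this is the asserted identity. In particular, $(T_{K_2}1)\circ\theta=\lim|N(\cdot)|/d\le1$ a.e., so we do have a block system.
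\end{proof}

\section{Construction of the limits}

We first prove Theorem~\ref{universal}.

\begin{proof}
Take the block system of Proposition~\ref{exist}, and let $\G$ be the graphoning that Proposition~\ref{realize} assigns to it. We use \eqref{recursion} and induction on the number of edges. For every connected rooted graph $(F,o)$, they give a Borel function $g:X\to[0,1]$ whose pullbacks to $\bX$ and to $[0,1]$ agree a.e.\ with the respective rooted densities of $F$. Hence $t(F)=\int g\dd\la=t(F,\G)$.
\end{proof}

Next comes Theorem~\ref{main}.

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) hold by definition. Assume (c), write $M_n=\vv(G_n)$, and let $h_0$ fit the sequence. Note that a limit of a subsequence is a limit of the whole sequence.

\medskip

\emph{Case 1: $M_n$ is bounded, or $h_0(0)>0$.} If $M_n$ is bounded, let $M$ be the largest value that it takes infinitely often, and put $h=\max(h_0,h_0(1/M))$. Otherwise put $h=h_0$. In both cases $h$ fits the sequence, $h(0)>0$, and $d_n\to d=1/h(0)$ along a subsequence.

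This subsequence eventually has degrees at most $d$, and its homomorphism frequencies $\hom(F,G_n)/M_n$ converge. So it has a Benjamini--Schramm limit graphing with degrees at most $d$ \cite[Theorem 18.37]{L}. Multiplying the underlying space by $[0,1]$ makes it atomless, so we may assume that it is $[0,1]$ with Lebesgue measure. Since $\Hh$ is the counting measure divided by $d$, this graphing is a Euclidean limit, cf.\ \cite[Remark 4.21]{Fr}.

\medskip

\emph{Case 2: $M_n$ is unbounded and $h_0(0)=0$.} Let $h$ agree with $h_0$ at $0$ and at the points $1/M_n$ for large $n$, and let it be linear between consecutive such points. Then $h$ fits the sequence, and $h(x)/x$ is monotone between consecutive points. Thus, along a suitable subsequence,
\[M_n/d_n\to L=\liminf_{x\to0}h(x)/x.\]

If $L=\infty$, apply Theorem~\ref{universal}. If $L<\infty$, then $\Hh=L\la$ by Remark~\ref{sharp}. By \cite{LSz}, a further subsequence of $(G_n)$ converges to a Borel graphon $W$ on $[0,1]$, and then
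\[t(F)=L^{\vv(F)-1}t(F,W).\]
For stars, this says that all moments of the function $L\int W(\cdot,y)\dd y$ are at most $1$. So this function is at most $1$ a.e., and we can achieve this everywhere by setting $W=0$ on a null set of rows and columns. The result is a Euclidean limit. For $L=0$, we take $W=0$. This proves (a).

\medskip

Finally, let $M_n\to\infty$. Then (c) implies (d) because gauge functions are monotone. Conversely, assume (d). For positive integers $M$, put $h(1/M)=1/\inf\{d_n:M_n\ge M\}$. Interpolate linearly, and extend to $0$ by continuity. This is a gauge function, and it fits the sequence by (d).
\end{proof}

It remains to prove Theorem~\ref{zeroone}.

\begin{proof}
If $W$ is $\{0,1\}$-valued, then so is every $U_x$. This gives the first statement.

Conversely, let the sequence be random-free, and let $\G$ be one of the limits constructed above. Then $U_x$ is a.e.\ $\{0,1\}$-valued for a.e.\ $x$, so
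\begin{equation}\label{defect}
\iiint W(y,y')(1-W(y,y'))\dd\deg(x)(y)\dd\deg^2(x)(y')\dd\la(x)=0.
\end{equation}
The left hand side is the density of $C_4$ with $W(1-W)$ in place of $W$ on the edge outside the spanning tree.

A graphing is already $\{0,1\}$-valued. If $\mu=L\la$ with $0<L<\infty$, then two applications of the Cauchy--Schwarz inequality bound the left hand side of \eqref{defect} from below by $L^3(\iint W(1-W))^4$. So $W$ can be made $\{0,1\}$-valued by a change on a null set.

In the remaining case, $\G$ comes from a block system. Expand \eqref{defect} as in the proof of Lemma~\ref{densZ}. For a fixed $k\in\K$, keep only the assignment $k,\bar k,k,\bar k$ around the cycle. The same inequality gives
\[\int_{Y^k}\Bigl(\iint w_k(1-w_k)\dd\la_c\dd\la_{\tau_kc}\Bigr)^4\dd\nu_{j(k)}(c)=0.\]
The last statement of Proposition~\ref{realize} now applies.
\end{proof}

\section{Which graphonings are limits?}

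We have not solved the converse problem \cite[Problem 4.27(b)]{Fr}. Its bounded degree case is the Aldous--Lyons conjecture, which was refuted in \cite{BCLV,BCV}. We only observe that, for the gauge functions of Theorem~\ref{universal}, the growth rate is no obstacle in that direction either.

\begin{Pro}
Let $\G$ be a Hausdorff graphoning whose gauge function $h$ satisfies \eqref{gauge}. If $\G$ is a limit of some sequence, then it is a Hausdorff limit of some sequence.
\end{Pro}

\begin{proof}
Let $\G$ be a limit of $(G_n,d_n)$. Choose integers $M_n$ so large that $d_n'=1/h(1/M_n)$ satisfies $d_n'\ge nd_n$ and $M_n\ge nd_n'\vv(G_n)$. Replace each node of $G_n$ by $\lfloor d_n'/d_n\rfloor$ twins. Take as many disjoint copies of this graph as fit on $M_n$ nodes, and leave the remaining nodes isolated. With the degree bounds $d_n'$, the new sequence has the same limiting densities, and $h$ fits it.
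\end{proof}

\end{document}
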